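\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\F}{\mathcal F}
\newcommand{\OK}{\overline K}
\newcommand{\OP}{\overline P}
\newcommand{\OL}{\overline L}
\newcommand{\ER}{\mathrm{ER}}
\newcommand{\er}{\mathrm{er}}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{On deducing the minimum density of $8$-cliques from that of $7$-cliques
in graphs with independence number two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bodn\'ar and Pikhurko showed by a flag algebra computation that the least
density of $8$-cliques in a large graph with independence number at most~$2$ is
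$491411/2^{28}+o(1)$, and they described the extremal and almost extremal
graphs. We give a partial replacement for this computation. For graphs whose
complement has no induced $6$-vertex path, we derive all of their conclusions by
hand from the 2013 bound of Pikhurko and Vaughan on $7$-cliques. The unrestricted
theorem is thereby reduced to the statement that this path has density $o(1)$ in
the complement of every almost extremal graph. We do not prove that statement, so
this paper falls short of a new proof of the full theorem.
\end{abstract}

\section{Introduction}

We write $\overline G$ for the complement of a graph $G$ and $P(F,G)$ for the
number of vertex subsets of $G$ that induce a copy of $F$. The complete graph and
the path on $\ell$ vertices are $K_\ell$ and $P_\ell$, and
$[m]:=\{0,\dots,m-1\}$. For a family $\F$, a graph is \emph{$\F$-free} if it has
no induced subgraph in $\F$. Let $\ER_s(n,\F)$ be the least value of $P(K_s,G)$
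over $\F$-free graphs $G$ of order $n$, and put
\[
 \er_s(\F):=\lim_{n\to\infty}\ER_s(n,\F)\Big/\binom ns .
\]
An $\F$-free graph of order $n$ is \emph{extremal} if it attains $\ER_s(n,\F)$,
and a sequence of such graphs is \emph{almost extremal} if it does so within
$o(n^s)$.

Erd\H os~\cite{E} asked for $\ER_s(n,\OK_\ell)$. For $\ell=3$, the case $s=3$ is
due to Goodman~\cite{G} and Lorden~\cite{Lo}. With the flag algebras of
Razborov~\cite{R}, Das, Huang, Ma, Naves and Sudakov~\cite{D} settled $s=4$, and
Pikhurko and Vaughan~\cite{PV} settled $4\le s\le7$. We will use one of these
values.

\begin{theorem}[Pikhurko and Vaughan~\cite{PV}]\label{th:PV}
We have $\er_7(\OK_3)=98491/2^{24}$.
\end{theorem}

A few more definitions are needed for the case $s=8$. The \emph{Clebsch graph}
$L$ has the even-sized subsets of $[5]$ as vertices, two of them being adjacent
when their symmetric difference has size~$4$. A \emph{blow-up} of $L$ replaces
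the vertices by disjoint independent sets and the edges by complete bipartite
graphs. Its complement is an \emph{expansion} of $\OL$, which is \emph{uniform}
if the part sizes differ by at most~$1$. Two graphs of order $n$ are
\emph{$o(n^2)$-close} if they become isomorphic after $o(n^2)$ adjacencies are
changed. The density of $K_8$ in uniform expansions of $\OL$ tends to
\[
 \lambda:=491411/2^{28}=0.0018306\ldots
\]

\begin{theorem}[Bodn\'ar and Pikhurko~\cite{BP}]\label{th:BP}
Almost $\ER_8(n,\OK_3)$-extremal graphs are $o(n^2)$-close to uniform expansions
of $\OL$, so $\er_8(\OK_3)=\lambda$. If $n$ is large then all
$\ER_8(n,\OK_3)$-extremal graphs are expansions of $\OL$.
\end{theorem}

The proof in~\cite{BP} consists of a semidefinite certificate over the $410$
triangle-free graphs of order $8$ and a computer check of the stability criterion
of Pikhurko, Slia\v can and Tyros~\cite{PST}. Our aim was a simpler proof of
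Theorem~\ref{th:BP}. \textbf{We have not achieved this at full strength.} We
prove the same conclusions when one more graph is forbidden.

\begin{theorem}\label{th:main}
Let $\F=\{\OK_3,\OP_6\}$. Almost $\ER_8(n,\F)$-extremal graphs are
$o(n^2)$-close to uniform expansions of $\OL$, so $\er_8(\F)=\lambda$. If $n$ is
large then all $\ER_8(n,\F)$-extremal graphs are expansions of $\OL$.
\end{theorem}

The argument also identifies exactly what is missing.

\begin{corollary}\label{cr:gap}
Theorem~\ref{th:BP} is equivalent to the following statement:
\begin{equation}\label{eq:gap}
 P(\OP_6,G)=o(n^6)\quad\text{for every almost $\ER_8(n,\OK_3)$-extremal $G$.}
\end{equation}
\end{corollary}

We use no result of~\cite{BP} or~\cite{PST}. Theorem~\ref{th:PV} was itself
proved by computer, but all further calculations can be checked by hand. The main
new step is an inequality between the densities of $K_8$ and $K_7$ in arbitrary
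expansions of $\OL$ (Proposition~\ref{pr:compare}). To reach expansions, we use
the description of $\{K_3,P_6\}$-free graphs by Chudnovsky, Seymour, Spirkl and
Zhong~\cite{CSSZ}. This class was studied earlier by Randerath, Schiermeyer and
Tewes~\cite{RST}, who found its connection with the Clebsch graph, and by
Brandst\"adt, Klembt and Mahfud~\cite{BKM}. Our passage from stability to the
exact result follows the approach of~\cite{PV}.

\section{Weightings of the Clebsch graph}

From now on we pass to complements, so we count independent sets in
triangle-free graphs. Let $N(v)$ denote the neighbourhood of a vertex $v$. A
\emph{weighting} of $G$ is a non-negative vector $x=(x_v)_{v\in V(G)}$, and
$x(U):=\sum_{v\in U}x_v$. A tuple of vertices, with repetitions allowed, is
\emph{independent} if no two entries are adjacent. Its weight is the product of
the weights of its entries. Let $I_s(G,x)$ be the total weight of independent
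$s$-tuples. The all-one vector is denoted by $\one$. Put
\[
 \rho:=972/175=5.55428\ldots
\]

\begin{proposition}\label{pr:compare}
Every weighting $x\ne\one$ of $L$ of total weight $16$ satisfies
\[
 I_8(L,x)-I_8(L,\one)>\rho\,\big(I_7(L,x)-I_7(L,\one)\big).
\]
\end{proposition}

We first list the independent sets of $L$, as in~\cite{PV}. The graph $L$ is
vertex-transitive, triangle-free and $5$-regular. The non-neighbours of
$\emptyset$ are the ten $2$-sets, and two of these are adjacent exactly when they
are disjoint. An intersecting family of $2$-sets is a star or a triangle. Hence:
\begin{itemize}
\item two distinct non-adjacent vertices have exactly two common neighbours;
\item an independent set of size at least $3$ has exactly one common neighbour,
except for $40$ \emph{special} sets of size $4$, which have none;
\item an independent set of size $1$, $2$ or $3$ lies in $10$, $3$ or $1$ special
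sets respectively;
\item the maximal independent sets are the neighbourhoods and the special sets.
\end{itemize}
The six vertices adjacent to neither end of the edge $\{\emptyset,[4]\}$ are the
$2$-subsets of $[4]$, and they induce a matching. By symmetry this holds for
every edge. So $L$ has no induced $P_6$. Neither do its blow-ups, since no two
vertices of $P_6$ have the same neighbourhood.

For non-negative $y\in\mathbb R^4$, let $\psi_s(y)$ be the total weight of the
$s$-tuples in $[4]^s$ that use all four symbols. For non-negative
$y\in\mathbb R^5$, let $\phi_s(y)$ be the total weight of all $s$-tuples in
$[5]^s$, where a tuple is counted with the factor $1/5$, $1/2$ or $1$ according
as it uses one, two or more symbols. The list above gives
\begin{equation}\label{eq:split}
 I_s(L,x)=\sum_{v\in V(L)}\phi_s(x|_{N(v)})+\sum_{S\text{ special}}\psi_s(x|_S).
\end{equation}
With $d:=\sum_iy_i$, we have
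\begin{equation}\label{eq:phi}
 \phi_s(y)=d^s-\frac12\sum_{i<j}(y_i+y_j)^s+\frac65\sum_iy_i^s.
\end{equation}
In particular, $\phi_7(\one)=77491$ and $\phi_8(\one)=389351$, while
$\psi_7(\one)=8400$ and $\psi_8(\one)=40824$. Thus
\begin{equation}\label{eq:values}
 I_7(L,\one)=16\cdot98491,\qquad I_8(L,\one)=16\cdot491411=16^8\lambda.
\end{equation}
We treat each term of~\eqref{eq:split} separately.

\begin{lemma}\label{lm:psi}
Over non-negative $y\in\mathbb R^4$, the function $\psi_8-\rho\psi_7$ attains its
minimum at $\one$.
\end{lemma}
\begin{proof}
Put $z:=\psi_7(y)/8400$. Since $z^{8/7}\ge1+\frac87(z-1)$ and
$\rho=\frac87\cdot\frac{40824}{8400}$, it suffices to show that
$\psi_8(y)/40824\ge z^{8/7}$. By homogeneity we may assume that $\sum y_i=4$.

Let $\Pi:=\prod y_i$, $V:=\sum(y_i-1)^2$ and $W:=\sum y_iU_i$, where the $U_i$
are independent and uniform on $[-\frac12,\frac12]$. By inclusion--exclusion,
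$\psi_s(y)$ is the fourfold difference of $t^s$ at $0$ with steps
$y_0,\dots,y_3$. Therefore
\[
 \psi_s(y)=s(s-1)(s-2)(s-3)\,\Pi\cdot\E(2+W)^{s-4}.
\]
The odd moments of $W$ vanish and $\E W^2=(4+V)/12$. Also, $\E W^4$ is convex and
symmetric in $y$, so it is at least its value $0.3$ at $\one$. Hence
\[
 z=\Pi\Big(1+\frac V{20}\Big),\qquad
 \frac{\psi_8(y)}{40824}=\Pi\,\frac{24+2V+\E W^4}{24.3}\ge z.
\]
Finally, $\log t\le t-1-(t-1)^2/8$ for $0<t\le4$. So $\Pi\le e^{-V/8}$, whence
$z\le1$ and $z\ge z^{8/7}$.
\end{proof}

Let $g(d):=389351(d/5)^8-77491\rho\,(d/5)^7$ be the value of $\phi_8-\rho\phi_7$
at the constant vector with sum $d$. Its tangent at $5$ is
\[
 \ell(d):=g(5)+g'(5)(d-5),\quad\text{where } g(5)=-41056.15\ldots,\quad
 g'(5)=20391.584.
\]

\begin{lemma}\label{lm:phi}
If $y\in\mathbb R^5$ is non-negative with sum $d$ then
$\phi_8(y)-\rho\phi_7(y)\ge\ell(d)$. The inequality is strict if $d\ne5$.
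\end{lemma}
\begin{proof}
Write $\Phi:=\phi_8(y)-\rho\phi_7(y)$, $q(t):=t^7(\rho-t)$ and
$r:=\max_{i<j}(y_i+y_j)$. On $[0,\infty)$, each of $g$ and $-q$ decreases until a
point smaller than $5$, and is increasing and strictly convex afterwards. So each
lies strictly above its tangent at $5$, except at $5$ itself.

\emph{Case 1: $r\le3.4$.} By~\eqref{eq:phi},
\[
 \Phi=-q(d)+\frac12\sum_{i<j}q(y_i+y_j)-\frac65\sum_iq(y_i).
\]
The function $q''$ is non-negative and increasing on $[0,5\rho/8]$, and
$5\rho/8>3.4$. So $t\mapsto\frac12\sum_{j=2}^4q(t+y_j)-\frac65q(t)$ is convex
between $y_0$ and $y_1$. Thus replacing two coordinates by their mean increases
neither $\Phi$ nor $r$. Doing this repeatedly to the largest and the smallest
coordinate, we obtain in the limit that $\Phi\ge g(d)$, which suffices.

For the other cases, observe that appending a symbol to a tuple cannot decrease
its factor in the definition of $\phi_s$. If the tuple lies within a fixed pair
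attaining $r$, then its factor is at most $1/2$, and it grows by at least $0.3$
when a symbol outside the pair is appended. Hence
\begin{equation}\label{eq:append}
 \phi_8(y)\ge d\,\phi_7(y)+0.3\,r^7(d-r),\qquad
 d^7/5\le\phi_7(y)\le d^7-r^7/2.
\end{equation}
Note also that $\ell(\rho)<-29700$.

\emph{Case 2: $d\ge5.35$.} If $d\ge\rho$ then
$\Phi\ge(d-\rho)\rho^7/5>\ell(d)$, because $\rho^7/5>30000>g'(5)$. Otherwise
$\Phi\ge-q(d)\ge-q(5.35)>-25700>\ell(\rho)\ge\ell(d)$.

\emph{Case 3: $3.4<r\le d<5.35$.} By~\eqref{eq:append},
\[
 \Phi\ge-q(d)+0.5\,r^7(\rho-d)+0.3\,r^7(d-r)\ge-q(d)+0.3\,q(r).
\]
Here $q(r)\ge\min\{q(3.4),q(5.35)\}>11300$, and the tangent at $5$ gives
$-q(d)>-43304+17500(d-5)$. Thus $\Phi-\ell(d)>1142-2891.584\,(d-5)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:compare}]
The sixteen numbers $x(N(v))$ have mean $5$, so the values of $\ell$ at them sum
to $16g(5)$. Applying the two lemmas to~\eqref{eq:split} gives the non-strict
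inequality. Equality requires $A\xi=0$, where $A$ is the adjacency matrix of $L$
and $\xi:=x-\one$. Counting common neighbours, and using that the entries of
$\xi$ sum to $0$, we have $A^2\xi=3\xi-2A\xi$. So equality forces $\xi=0$.
\end{proof}

\begin{corollary}\label{cr:weights}
Among weightings of $L$ of total weight $16$, the unique minimiser of $I_8(L,x)$
is $\one$.
\end{corollary}
\begin{proof}
Theorem~\ref{th:PV}, applied to expansions of $\OL$ with part ratios tending to
$x/16$, gives $I_7(L,x)\ge I_7(L,\one)$ by~\eqref{eq:values}. Now use
Proposition~\ref{pr:compare}.
\end{proof}

\section{Proofs}

Fix $\gamma:=0.4799$ and $\beta:=0.4065$. Then
\[
 \gamma^7<98491/2^{24},\qquad \gamma^8>0.002813,\qquad
 \lambda<\beta^7<0.001835.
\]
Every triangle-free graph $G$ with a weighting $x$ of total weight $w$ satisfies
\begin{equation}\label{eq:lower}
 I_j(G,x)\ge(\gamma w)^j\qquad\text{for }0\le j\le7.
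\end{equation}
For $j=7$, this is Theorem~\ref{th:PV} applied to the complements of blow-ups of
$G$. For smaller $j$, we use the Loomis--Whitney inequality~\cite{LW}: for a
finite set $T$ of $j$-tuples, $|T|^{j-1}$ is at most the product of the sizes of
the $j$ projections of $T$ that omit one coordinate. Applied to blow-ups, it
gives $I_j(G,x)^{j-1}\le I_{j-1}(G,x)^j$.

Let $H_k$ be the graph on $\{a_i,b_i,c_i:i\in[k]\}$ with the edges $a_ic_i$ and
$b_ic_i$ for all $i$, and $a_ib_j$ for all $i\ne j$. By a \emph{homogeneous pair}
we mean disjoint independent sets $A,B$, with $|A|\ge2$ and $B$ possibly empty,
such that each vertex outside $A\cup B$ is adjacent to all or none of $A$, and to
all or none of $B$. We need the following weak form of the main result
of~\cite{CSSZ}.

\begin{theorem}[Chudnovsky, Seymour, Spirkl and Zhong]\label{th:CSSZ}
A connected $\{K_3,P_6\}$-free graph without a homogeneous pair is isomorphic to
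a (not necessarily induced) subgraph of $L$ or of some $H_k$.
\end{theorem}

The other outcomes listed in~\cite{CSSZ} are twins, a non-trivial simplicial
homogeneous pair, and a so-called $V_8$-expansion. Each provides a homogeneous
pair in our sense, unless the graph is a subgraph of $V_8$, the $8$-cycle with
its four long diagonals. But $V_8\subseteq L$: take the closed walk whose steps
are symmetric differences with $[5]\setminus\{i\}$ for $i=0,1,2,3,0,1,2,3$.

Call a weighting $x$ of $G$ of total weight $1$ \emph{light} if
$I_7(G-N(v),x)\le\beta^7$ for every $v$ with $x_v>0$. In this case
$I_8(G,x)=\sum_vx_vI_7(G-N(v),x)\le\beta^7$, and every independent set has weight
at most $\beta$.

\begin{lemma}\label{lm:hom}
If $G$ is $\{K_3,P_6\}$-free and its uniform weighting is light, then $G$ has a
homomorphism to $L$.
\end{lemma}
\begin{proof}
First, $G$ is connected. Otherwise let $U$ be a component of weight $p\le1/2$,
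and consider the independent $8$-tuples whose first entry is in $U$. Their total
weight is at most $p\beta^7$. By~\eqref{eq:lower}, it is at least
\[
 \sum_{j=0}^6\binom7j(\gamma p)^{j+1}\big(\gamma(1-p)\big)^{7-j}
 =p\gamma^8(1-p^7)>p\beta^7,
\]
a contradiction.

Take a smallest induced subgraph of $G$ to which $G$ has a homomorphism. It is
connected. It has no homogeneous pair $A,B$, since otherwise we could map each of
$A$ and $B$ to one of its own vertices, choosing these adjacent if possible. By
Theorem~\ref{th:CSSZ}, it remains to rule out a homomorphism $G\to H_k$.

Suppose that one exists, and give each vertex $u$ of $H_k$ the weight $x_u$ of
its preimage. This weighting is light, because a tuple with an independent image
is independent. The sets $\{a_i:i\in[k]\}$ and $\{b_i:i\in[k]\}$ are independent,
so $\sum_ix_{c_i}\ge1-2\beta$. Let $J:=\{i:x_{c_i}>0\}$ and
$t_i:=x(\{a_i,b_i,c_i\})$. Since $c_i$ is isolated in $H_k-N(c_i)$,
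inequality~\eqref{eq:lower} and the binomial theorem give
\[
 \beta\ge x_{c_i}+\gamma(1-t_i)\qquad\text{for }i\in J.
\]
Summing over $J$, we get $\beta|J|\ge1-2\beta+\gamma(|J|-1)$. Thus
$|J|\le0.2929/0.0734<4$.

For each $i\notin J$, delete $c_i$ and add the edge $a_ib_i$. The resulting graph
$H$ is triangle-free, and $I_8(H,x)\le\beta^7$. Each of its independent sets lies
in one of the following at most $8+8+3=19$ independent sets:
\begin{gather*}
 \{c_i:i\in K\}\cup\{a_i:i\notin K\},\qquad
 \{c_i:i\in K\}\cup\{b_i:i\notin K\}\qquad(K\subseteq J),\\
 \{a_i,b_i\}\cup\{c_j:j\in J\setminus\{i\}\}\qquad(i\in J).
\end{gather*}
Assign every independent $7$-tuple to one such set $S$ containing it, and let
$m_S\le x(S)^7$ be the total weight assigned to $S$. Any vertex of $S$ can be
appended to any of these tuples. By convexity and~\eqref{eq:lower},
\[
 I_8(H,x)\ge\sum_Sm_S\,x(S)\ge\sum_Sm_S^{8/7}
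 \ge\frac{I_7(H,x)^{8/7}}{19^{1/7}}>\frac{0.002813}{1.523}>0.00184>\beta^7,
\]
a contradiction.
\end{proof}

The next lemma applies with or without the extra forbidden graph. Its first step
is the standard vertex cloning argument, which also appears in~\cite{BP}.

\begin{lemma}\label{lm:exact}
Let $\F$ be $\{\OK_3\}$ or $\{\OK_3,\OP_6\}$. Suppose that almost
$\ER_8(n,\F)$-extremal graphs are $o(n^2)$-close to uniform expansions of $\OL$.
Then, for large $n$, all $\ER_8(n,\F)$-extremal graphs are expansions of $\OL$.
\end{lemma}
\begin{proof}
Let $G$ be the complement of an extremal graph of order $n\to\infty$, and let
$t(v)$ count the independent $8$-sets containing $v$. Replacing a vertex $u$ by a
non-adjacent copy of $v$ creates no forbidden subgraph, so
$t(u)\le t(v)+\binom{n-2}6$. Hence $t(v)=(\lambda+o(1))\binom n7$ uniformly in
$v$.

Fix a uniform blow-up of $L$, with parts $V_X$ for $X\in V(L)$, that differs from
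$G$ in $o(n^2)$ pairs. For $v\in V(G)$, let $x_X(v)$ be the fraction of $V_X$ not
adjacent to $v$. Then $t(v)=(16^{-7}I_7(L,x(v))+o(1))\binom n7$. So every limit
point $x$ of the vectors $x(v)$, as $n\to\infty$, satisfies $I_7(L,x)=491411$.
Since $G$ is triangle-free, $\{X:x_X<1\}$ is independent in $L$. Extend it to a
maximal independent set $S$. Then $I_7(L,x)\ge I_7(L-S,\one)$, with equality only
if $x$ vanishes on $S$.

Suppose that $S$ is special. Each of its four triples has a common neighbour, and
these four vertices account for all common neighbours of pairs in $S$. Thus the
other eight vertices outside $S$ have one neighbour in $S$ each. By
inclusion--exclusion, $L-S$ contains $80-40+6=46$ non-adjacent pairs and
$40-40+18-4+1=15$ special sets. Therefore
\[
 I_7(L-S,\one)=4\cdot5^7+8\cdot4^7+4\cdot2^7-46(2^7-2)-4\cdot12+15\cdot8400
 =564240,
\]
which is too large. So $S$ is a neighbourhood. Now
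$I_7(L-S,\one)=I_8(L,\one)/16=491411$, and $x$ vanishes on $S$.

It follows that, uniformly in $v$, the set $N(v)$ differs in $o(n)$ vertices from
$\bigcup_{Y\in N(X)}V_Y$ for some $X=X(v)$. Move each $v$ to $V_{X(v)}$. Only
$o(n)$ vertices change their part, since distinct vertices of $L$ have distinct
neighbourhoods. So $G$ and the blow-up $B$ on the new parts differ in $o(n)$
pairs at every vertex.

The ends of an edge in $E(G)\setminus E(B)$ would have $\Omega(n)$ common
neighbours in $B$, and hence in $G$, which is impossible. Thus $G\subseteq B$. An
edge in $E(B)\setminus E(G)$, together with six vertices of a part adjacent to
neither end, would form a set independent in $G$ but not in $B$. As
$\overline B$ is $\F$-free, extremality gives $G=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Put $\mu:=\er_8(\F)$. Expansions of $\OL$ are $\F$-free, so
$\mu\le\lambda<\beta^7$. Let $G$ be the complement of an almost extremal graph of
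order $n\to\infty$.

While the uniform weighting of the current graph is not light, delete a vertex
witnessing this. If the current order is $m\ge n/2$, the deletion destroys at
least $(\beta^7-o(1))\binom{m-1}7$ independent $8$-sets. Suppose that the process
reaches order $m=\lfloor(1-\varepsilon)n\rfloor$ for a fixed
$\varepsilon\in(0,1/2)$. Then the number of independent $8$-sets left is at most
\[
 \mu\binom n8-\beta^7\left(\binom n8-\binom m8\right)+o(n^8)
 =\mu\binom m8-\Omega(n^8),
\]
contrary to the definition of $\mu$. So the process stops after $o(n)$ steps, at
some graph $G'$.

By Lemma~\ref{lm:hom}, $G'$ is a spanning subgraph of a blow-up $B$ of $L$. Let
$x$ be the vector of its part sizes, scaled to have sum $16$. Then
\[
 \mu+o(1)=\frac{P(\OK_8,G')}{\binom n8}\ge\frac{P(\OK_8,B)}{\binom n8}
 =\frac{I_8(L,x)}{16^8}+o(1).
\]
By Corollary~\ref{cr:weights} and compactness, $\mu=\lambda$, $x\to\one$ and
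$P(\OK_8,G')-P(\OK_8,B)=o(n^8)$.

Each edge of $B$ missing from $G'$ is the only edge of $B$ in $\Omega(n^6)$ sets
of size $8$, obtained by adding six vertices of a part adjacent to neither end.
These sets are independent in $G'$, so only $o(n^2)$ edges are missing. Thus $G$
is $o(n^2)$-close to a uniform blow-up of $L$. The claim about extremal graphs
follows from Lemma~\ref{lm:exact}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cr:gap}]
Theorem~\ref{th:BP} implies~\eqref{eq:gap} because expansions of $\OL$ have no
induced $\OP_6$. Conversely, assume~\eqref{eq:gap} and let $G$ be almost
$\ER_8(n,\OK_3)$-extremal. The Induced Removal Lemma~\cite{AFKS} states that if
each member of a finite family $\F$ has density $o(1)$ in $G$, then $G$ is
$o(n^2)$-close to an $\F$-free graph. Apply it with $\F=\{\OK_3,\OP_6\}$. The
resulting graph has $K_8$-density at most $\lambda+o(1)$. By
Theorem~\ref{th:main}, it is $o(n^2)$-close to a uniform expansion of $\OL$, and
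so is $G$. Lemma~\ref{lm:exact} with $\F=\{\OK_3\}$ gives the rest of
Theorem~\ref{th:BP}.
\end{proof}

\section{Concluding remarks}

The only proof of~\eqref{eq:gap} that we know goes through the computation
in~\cite{BP}. The following example shows how little room another proof would
have. On $\mathbb Z_5\times\mathbb Z_4$, join $(i,j)$ to $(i,j\pm1)$ and to all
$(i',j+2)$ with $i'\ne i$. This graph is triangle-free. Splitting an independent
set according to the parity of $j$ shows that its independence polynomial is
\begin{multline*}
 4(1+2t)^5-4(1+t)^5+1+10t^2\big(2(1+t)^4-1\big)+20t^4\\
 =1+20t+130t^2+360t^3+440t^4+204t^5+20t^6.
\end{multline*}
In its uniform blow-ups, the density of independent $8$-sets tends to
$49616560/20^8$, which is less than $1.06\lambda$. The density of independent
$10$-sets tends to $1750155280/20^{10}<0.000171$, whereas $L$ gives
$11806811/16^9>0.0001718$. In particular, the analogue of Theorem~\ref{th:BP} for
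$10$-cliques is false.

\end{document}
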